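\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cj}{\mathit{conj}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Necklace diagrams via affine tori]{Necklace diagrams and totally real
elliptic Lefschetz fibrations via affine tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Salepci proved that totally real elliptic Lefschetz fibrations over the sphere
are classified by refined necklace diagrams with the identity monodromy, and
that those admitting a real section are classified by ordinary necklace
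diagrams. We give a short direct proof of both statements. A neighborhood of
each singular fiber is a real form of the Tate family, and an invariant metric
makes each regular fiber an affine torus. An isomorphism between two fibrations
can then be found as a real section of a torus bundle. We construct this
section near the critical values, then along the equator, then over a
hemisphere.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{elliptic Lefschetz fibration} is a smooth map $\pi:X\to S^2$, with $X$
a closed connected oriented 4-manifold, whose regular fibers are tori and whose
critical points are modeled on $z_1^2+z_2^2$ in orientation preserving complex
charts. As usual, a fiber is allowed at most one critical point and no sphere
of square $-1$. Every singular fiber is therefore a sphere with two points
identified. We write $F_t=\pi^{-1}(t)$.

A \emph{real structure} on $\pi$ is an orientation preserving involution $c$ of
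$X$ covering the complex conjugation $\cj$ of $S^2=\C P^1$. Its fixed point set
is the \emph{real part} $X_\R$. The fibration is \emph{totally real} if all its
critical values lie on the equator $S^1=\R P^1$. As in \cite{S1,S2}, the
definition includes equivariant charts at the critical points, in which
$\pi=z_1^2\pm z_2^2$ and both involutions are complex conjugations. After a
linear substitution, these charts read
\begin{equation}\label{chart}
\pi(z,w)=zw,\qquad c(z,w)=(\bar z,\bar w)\ \text{ or }\ (\bar w,\bar z).
\end{equation}
A fibration is \emph{directed} if $S^1$ is oriented; we then denote by $S_+$
the closed hemisphere with oriented boundary $S^1$. An \emph{isomorphism} is a
pair of orientation preserving equivariant diffeomorphisms, of the total spaces
and of the bases, that commutes with the projections and, in the directed case,
preserves the direction. A section $s$ is \emph{real} if $c\circ s=s\circ\cj$.

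By the theorem of Moishezon and Livn\'e \cite{Mo}, an elliptic Lefschetz
fibration with singular fibers has $12n$ of them, $n\geq1$, and is determined
by $n$ once the real structure is forgotten. It is denoted by $E(n)$; we use
this theorem only to name the fibrations. The totally real counterpart is due
to Salepci \cite[Theorems~4.1 and~7.1]{S2}: directed totally real $E(n)$
correspond bijectively to oriented \emph{refined necklace diagrams} with $6n$
stones and the identity monodromy, and those admitting a real section
correspond to the unrefined diagrams. For an application see \cite{DS}. The
only proof we know deduces these statements from \cite{S1}. That paper
classifies neighborhoods of real singular fibers by real codes, computes the
fundamental group of the space of real structures from the diffeomorphism
groups of the torus and of its quotients, analyzes the ambiguity of boundary
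fiber sums, classifies fibrations over a disc, and finally studies their
extensions to the sphere.

In this note we prove both statements, as Theorem~\ref{refined} and
Theorem~\ref{section}, without using any result of \cite{S1,S2}. The point is
to consider only maps that are affine on the regular fibers. The diagram
prescribes their linear part, so only a translation remains to be chosen. In
place of diffeomorphism groups we thus meet a torus and its subgroup of real
points, which is one circle or two. Besides elementary equivariant differential
topology \cite[Chapter~VI]{Br}, we need uniformization in genus $0$ and $1$ and
the smooth dependence of harmonic forms on the metric.

The diagrams, their refinements and the computation of the matrices from
eigenvectors of the real structure are Salepci's \cite{S2}; loops of real
translations also appear in \cite{S1}. The local model and the view of an
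elliptic fibration as a torsor under its Jacobian go back to Kodaira \cite{K1}.
Real analytic torsors were studied by Degtyarev, Itenberg and Kharlamov
\cite{DIK}, and our argument may be regarded as an elementary smooth analogue
of their approach. Using conformal structures to pass from diffeomorphisms to
translations is the idea of Earle and Eells \cite{EE}. Step~3 in the proof of
Theorem~\ref{refined} is an equivariant variant of the familiar absorption of a
loop of translations by singular fibers, cf.\ \cite{Mo}.

\section{Real singular fibers and necklace diagrams}

Let us recall the \emph{Tate family}. Put $D=\{q\in\C:|q|<\frac14\}$. In the
domain $\{(z,w):|z|<2,\ |w|<2,\ zw\in D\}$ identify $(z,w)$ with $(z',w')$
whenever $zw=z'w'$ and $zw'=1$. The result is a complex surface $\T$, and
$q=zw$ is a proper map $\T\to D$ whose only critical point is the node $(0,0)$.
The other points are written $[q,u]$, where $u=z$ or $u=1/w$ lies in $\C^*$ and
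is taken modulo $q^\Z$ if $q\neq0$. Thus the regular fibers are $\C^*/q^\Z$,
and the central one is $\C P^1$ with $0$ and $\infty$ identified.

We consider three real structures on $\T$, all covering $q\mapsto\bar q$. The
last two columns below give the number of real circles in a real regular fiber.
\[
\begin{array}{c|c|c|c|c}
 & (z,w)\mapsto & u\mapsto & q<0 & q>0\\ \hline
c_\times & (\bar z,\bar w) & \bar u & 1 & 2\\
c_+ & (\bar w,\bar z) & 1/\bar u & 1 & 2\\
c_- & (-\bar w,-\bar z) & -1/\bar u & 1 & 0
\end{array}
\]
All three commute with the automorphisms $\iota(z,w)=(w,z)$ and
$\nu(z,w)=(-z,-w)$, which act by $u\mapsto1/u$ and $u\mapsto-u$.

\begin{lemma}\label{tate}
Over a small disc around a critical value, a totally real elliptic Lefschetz
fibration is isomorphic to $(\T,c_\times)$, $(\T,c_+)$ or $(\T,c_-)$ restricted
to a small disc around $0$.
\end{lemma}

\begin{proof}
Take charts \eqref{chart}, regard $\pi$ as a complex valued function, and
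choose a $c$-invariant metric on $X$ equal to $|dz|^2+|dw|^2$ near the node. It
makes the normalization $\Sigma$ of $F_0$ a Riemann sphere, with local
coordinates $z$ and $w$ at the two preimages of the node. Choose a
biholomorphism $u:\Sigma\to\C P^1$ sending these points to $0$ and $\infty$.
Since $c$ is an antiholomorphic involution of $\Sigma$ preserving this pair, we
can rescale $u$ so that $u\circ c$ is $\bar u$ or $\pm1/\bar u$.

Write $u=\lambda z+O(z^2)$ and $1/u=\mu w+O(w^2)$. In the first case $\lambda$
and $\mu$ are real, and in the second $\mu=\pm\bar\lambda$. Hence $\lambda\mu$
is real, and we may replace the coordinates $z,w,\pi$ by
$\lambda z,\mu w,\lambda\mu\pi$. Now $\lambda=\mu=1$, and the action of $c$ on
both $(z,w)$ and $u$ is given by one and the same row of the table. Multiply
the two quadratic remainders by $\chi(|z|/\rho)$ and $\chi(|w|/\rho)$, where
$\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. This
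changes $u$ by $O(\rho)$ in the $C^1$ norm. For small $\rho$ we obtain an
equivariant diffeomorphism $u:\Sigma\to\C P^1$ with $u=z$ and $1/u=w$ on the
two branches near the node.

Let $r(p)$ be the point of $F_0$ nearest to $p$. The map $r$ is smooth and
equivariant on a neighborhood of $F_0\setminus\{\text{node}\}$. There we set
\[
\Phi(p)=[\pi(p),u(r(p))]\in\T.
\]
Close to the node, $r(z,w)$ is $(z,0)$ or $(0,w)$, so $\Phi(z,w)$ is $[zw,z]$
or $[zw,1/w]$. Both are the point $(z,w)$ of $\T$. Thus $\Phi$ extends smoothly
to a neighborhood of the whole of $F_0$. It is equivariant and fiber
preserving, it maps $F_0$ bijectively onto the central fiber, and it is an
orientation preserving local diffeomorphism along $F_0$. As $F_0$ is compact
and both projections are proper, $\Phi$ is an isomorphism over a small disc.
\end{proof}

From now on the fibration is directed and totally real, with $12n$ critical
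values. They cut $S^1$ into open \emph{intervals}, over each of which the real
fibers form a trivial family. Call an interval \emph{single} if the real part
of its fibers is one circle, and \emph{double} otherwise. By Lemma~\ref{tate}
the two kinds alternate, and $q>0$ is always the double side. Label a critical
value by $\times$ if its model is $c_\times$ and by $\circ$ if it is $c_\pm$.
The label records whether the Morse function $\pi|_{X_\R}$ has a saddle or an
extremum.

\begin{definition}
A \emph{stone} is a double interval together with its ends. It has type
$\square$, $\bigcirc$, $>$ or $<$ if the labels of the ends, in the direction
of $S^1$, are $\times\times$, $\circ\circ$, $\times\circ$ or $\circ\times$,
respectively. An \emph{oriented necklace diagram} is a cyclic word in these
four symbols; that of a fibration lists its $6n$ stones in order.
\end{definition}

\section{Affine fibers and monodromies of stones}

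Fix a model as in Lemma~\ref{tate} at each critical value, and choose a
$c$-invariant metric on $X$ that is Hermitian in these models near the singular
fibers. Every regular fiber becomes a Riemann surface of genus one. It is
therefore an \emph{affine torus}, that is, a principal homogeneous space of
\[
J_t=H_1(F_t;\R)/H_1(F_t;\Z);
\]
the difference of two points is given by integrating harmonic 1-forms from one
to the other. This structure is smooth in $t$, because for a smooth family of
metrics on a closed manifold the harmonic representative of a fixed cohomology
class varies smoothly \cite[Section~7.1]{K2}. Holomorphic and antiholomorphic
isomorphisms of tori are affine. Hence $c$ is affine on the regular fibers, and
near the singular fibers we get the usual affine structure of $\C^*/q^\Z$.

Let $\Delta$ be the set of critical values. Since $S_+\setminus\Delta$ is
contractible, the groups $H_1(F_t;\Z)$ over it are identified with one lattice
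$H$, and the tori $J_t$ with one torus $J$. On each interval, $c_*$ is a
reflection of $H$. The \emph{frame} of the interval is the pair
$(\alpha,\beta)$ of primitive vectors with
\[
c_*\alpha=\alpha,\qquad c_*\beta=-\beta,\qquad \alpha\cdot\beta>0.
\]
It is unique up to a common sign.

Let us compute the frames in the models. Write $u=e^{2\pi i\zeta}$ and
$q=e^{2\pi i\tau}$, with $\tau$ purely imaginary for $q>0$ and continued
through $S_+$. Let $a,b\in H$ be the periods $1,\tau$. Put $\epsilon=1$ if the
direction of $S^1$ enters the stone at this critical value and $\epsilon=-1$ if
it leaves it. For $q<0$ we have $\operatorname{Re}\tau=\epsilon/2$, so the
period $2b-\epsilon a$ is purely imaginary. On real fibers $c_\times$, $c_+$,
$c_-$ send $\zeta$ to $-\bar\zeta$, $\bar\zeta$, $\bar\zeta+\frac12$. The
frames are therefore as follows.
\begin{equation}\label{frames}
\begin{array}{c|c|c}
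 & \text{single side} & \text{double side}\\ \hline
\times & (2b-\epsilon a,\ -a) & (b,\ -a)\\
\circ & (a,\ 2b-\epsilon a) & (a,\ b)
\end{array}
\end{equation}

\begin{lemma}\label{normal}
Write the elements of $H\otimes\R$ as $x\alpha+y\beta$.
\begin{enumerate}
\item On a single interval $H=\Z^2+\Z(\frac12,\frac12)$, and the group $J^c$ of
translations commuting with $c$ is the circle $y=0$. On a double interval
$H=\Z^2$, and $J^c$ consists of the two circles $y=0$ and $y=\frac12$.
\item Over a $\cj$-invariant disc in $D\setminus\{0\}$, each model has
fiberwise affine coordinates in which $c(q,x,y)=(\bar q,x+\eta,-y)$. Here
$\eta=\frac12$ for $c_-$ on the double side, and $\eta=0$ in all other cases.
\item At a critical value labeled $\times$, the vectors $\alpha$ of the two
adjacent intervals generate $H$, and $\nu$ is the translation by $\beta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
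The lattices in (1) and all of (3) are read from \eqref{frames}, as $\nu$ is
the translation by $a/2$. For $v=(x,y)$, the vector $c_*v-v=(0,-2y)$ lies in
$H$ exactly when $2y\in\Z$; this gives $J^c$. For (2), continue $\alpha,\beta$
as periods over the disc and put $\zeta=x\alpha+y\beta$. The only exception is
$c_-$ on the single side, where we put $\zeta=\beta/4+x\alpha+y\beta$ and use
$(\alpha-\beta)/2\in H$.
\end{proof}

By \eqref{frames}, on passing a critical value the frame changes to
$\pm(\alpha,\beta)P$, where $P$ depends only on the label and on whether we
enter or leave the stone:
\[
P^{\rm in}_\times=\frac12\mat{1}{0}{-1}{2},\quad
P^{\rm out}_\times=\mat{2}{0}{-1}{1},\quad
P^{\rm in}_\circ=\frac12\mat{2}{1}{0}{1},\quad
P^{\rm out}_\circ=\mat{1}{1}{0}{2}.
\]
These are the matrices of \cite[Section~3]{S2}. The \emph{monodromy of a stone}
is the product $P^{\rm in}P^{\rm out}$ for its two ends:
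\[
P_\square=\mat{1}{0}{-2}{1},\quad
P_\bigcirc=\mat{1}{2}{0}{1},\quad
P_>=\frac12\mat{1}{1}{-1}{3},\quad
P_<=\frac12\mat{3}{1}{-1}{1}.
\]
The \emph{monodromy of a diagram} is the ordered product of the monodromies of
its stones, up to sign. In the lattice basis $(\alpha+\beta)/2$,
$(\beta-\alpha)/2$ it becomes an element of $PSL(2,\Z)$, as in \cite{S2}. We
only need to know whether it is the identity, which depends neither on the
basis nor on the starting stone.

\begin{lemma}\label{monodromy}
The diagram of a fibration has the identity monodromy, and the vectors $\alpha$
of its intervals generate $H$.
\end{lemma}

\begin{proof}
All frames lie in the same lattice $H$, and after a full turn along $S^1$ we
return to the initial frame up to sign. This is the first claim. No positive
power of $P_\bigcirc$ is $\pm I$, so some label is $\times$, and
Lemma~\ref{normal}(3) gives the second claim.
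\end{proof}

\section{Refined necklace diagrams}

A fiber over a double interval is $\R^2/\Z^2$ with $c(x,y)=(x+\eta,-y)$, for a
suitable origin and $\eta\in\{0,\frac12\}$. Exactly two of the circles parallel
to $\alpha$ are invariant, namely $y=0$ and $y=\frac12$. We call them the
\emph{cores}. They can be followed continuously along the interval, and the
translation by $\beta/2$ exchanges them. At an end labeled $\circ$, the
vanishing cycle $|z|=|w|$ is one of the cores: it is $|u|=\sqrt q$, or
$y=\frac12$ in the coordinates of Lemma~\ref{normal}(2).

\begin{definition}
The \emph{refinement} of a stone $\bigcirc$ is the pair
$(\eta,\delta)\in\{0,\frac12\}^2$, where $\delta=0$ if the same core vanishes
at both ends and $\delta=\frac12$ otherwise. A \emph{refined necklace diagram}
is a diagram with such a pair attached to each stone $\bigcirc$. Its monodromy
is that of the underlying diagram.
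\end{definition}

The other stones have an end labeled $\times$, so $\eta=0$ for them. It is
convenient to put $\eta=\delta=0$ for these stones and for all single
intervals. The next lemma shows that our four refined stones are those of
\cite[Section~7]{S2}.

\begin{lemma}\label{invariant}
For a stone $\bigcirc$, we have $\eta=0$ if and only if the fibers over its
interval have real points, and $\delta=0$ if and only if its two vanishing
cycles are equivariantly isotopic. The refined diagram is an invariant of the
isomorphism class of a directed fibration.
\end{lemma}

\begin{proof}
If $\eta=0$, the cores are the two components of the real part of the fiber,
and the vanishing one is the component that shrinks to the node. If
$\eta=\frac12$, there are no real points, and the cores cover two disjoint
one-sided curves in the Klein bottle $F_q/c$. These curves represent the two
classes of nonzero square in $H_1(F_q/c;\Z_2)$. Collapsing the vanishing cycles
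retracts $\pi^{-1}([0,q])/c$ onto $F_0/c=\R P^2$; one of the two curves goes to
a point and the other, $|u|=1$, to a projective line. The vanishing class is
thus the one that dies in $\pi^{-1}([0,q])/c$. In both cases the two cores are
not equivariantly isotopic, and the vanishing one is recognized without
reference to the models or the metric.
\end{proof}

\section{The correspondence theorems}

\begin{theorem}\label{refined}
For every $n\geq1$, passing to the refined diagram is a bijection from the
isomorphism classes of directed totally real $E(n)$ to the oriented refined
necklace diagrams with $6n$ stones and the identity monodromy.
\end{theorem}

\begin{proof}
The map is well defined by Lemmas~\ref{monodromy} and~\ref{invariant}.

\smallskip
\noindent\emph{Injectivity.}
Let $X$ and $X'$ have the same refined diagram. Corresponding critical values
have the same model, since the label and $\eta$ determine it, and their double
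intervals lie on the same side. By the equivariant uniqueness of tubular
neighborhoods, a diffeomorphism of $S^2$ preserving $\cj$, the orientation and
the direction matches the critical values together with the germs of the
coordinates $q$. So we assume that these coincide.

Let $\phi:H\to H'$ send the frame of one double interval to the corresponding
frame of $X'$. The matrices $P$ are the same for $X$ and $X'$, so $\phi$ sends
every frame to the corresponding one, up to sign. Hence it preserves the
intersection form and intertwines $c_*$ and $c'_*$ on every interval. Therefore
$\phi$ over $S_+$ and $c'_*\phi c_*$ over the other hemisphere fit together
into a locally constant family of isomorphisms
$\phi_t:H_1(F_t;\Z)\to H_1(F'_t;\Z)$, $t\in S^2\setminus\Delta$. Put
\[
Y_t=\{\text{affine maps }F_t\to F'_t\text{ with linear part }\phi_t\}.
\]
Each $Y_t$ is a principal homogeneous space of $J_t$. Together they form a
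smooth bundle $Y\to S^2\setminus\Delta$ with the fiberwise affine involution
$f\mapsto c'fc$. A smooth real section of $Y$ is an isomorphism $X\to X'$ away
from the singular fibers. We construct one that extends across them.

\smallskip
\noindent\emph{Step 1: near the critical values.}
Over a small disc around $p\in\Delta$, the identity of $\T$ gives an
isomorphism $f_p$ from $X$ to $X'$. It is affine and respects frames, so its
linear part is $\pm\phi_t$. Composing with $\iota$ if necessary, we make $f_p$
a real section of $Y$ over the punctured disc. The same is then true of
$f_p\nu$.

\smallskip
\noindent\emph{Step 2: along the equator.}
Over an interval with ends $p$ and $p'$, the real points of $Y$ form a bundle
of principal homogeneous spaces of $J^c$. We can join $f_p$ to $f_{p'}$ by a
section of this bundle as soon as they lie in the same connected component. By
Lemma~\ref{normal}(1), this is automatic on a single interval, while on a
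double interval there are two components, exchanged by the translation by
$\beta/2$.

If an end of the double interval, say $p$, is labeled $\times$, then $f_p$ and
$f_p\nu$ lie in different components by Lemma~\ref{normal}(3), and we take the
suitable one. These choices do not interfere, since each critical value belongs
to just one stone.

If both ends are labeled $\circ$, note that the two components induce the two
different bijections from the cores of $X$ to the cores of $X'$. Each of $f_p$
and $f_{p'}$ matches the cores that vanish at its own end. As $\delta=\delta'$,
they induce the same bijection, so they lie in the same component.

\smallskip
\noindent\emph{Step 3: over a hemisphere.}
Remove from $S_+$ small half-discs around the critical values. What remains is
a closed disc $Q$, and our section is defined over $\partial Q$. In a
trivialization $Y|_Q=Q\times J$ it is a loop, with a class in $\pi_1(J)=H$. On
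any interval we may translate the section by $h(t)\alpha$, where $h$ passes
from $0$ to an integer $k$ and is locally constant near the ends. The section
stays real, and its class changes by $k\alpha$. By Lemma~\ref{monodromy} we can
make the class zero. The section then extends over $Q$, and over the other
hemisphere by symmetry.

We now have a continuous real section equal to $f_p$ near each $p\in\Delta$.
Approximate it by a smooth section $g$ that still equals $f_p$ near each $p$.
Then $g$ is close to its conjugate $c'gc$, and their fiberwise midpoint is
smooth and real. Together with the maps $f_p$, it is an isomorphism $X\to X'$.

\smallskip
\noindent\emph{Surjectivity.}
Given a refined diagram with the identity monodromy, mark its $12n$ labeled
points on $S^1$. Cover $S^1$ by a cyclic chain of open arcs, each containing
one marked point, so that only consecutive arcs meet. Thicken the arcs to
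invariant discs whose union is an annulus $N$. Identify each disc equivariantly
with $D$, preserving the orientation, with $q=0$ at the marked point and $q>0$
on the double side. Place over it the model prescribed by the diagram.

Over an overlap, the two models have the same lattice and the same real
structure $(t,x,y)\mapsto(\bar t,x+\eta,-y)$, by Lemma~\ref{normal}. Glue them
by
\begin{equation}\label{glue}
(x,y)\mapsto\pm(x,\ y+\delta).
\end{equation}
For either sign this map is affine, equivariant and orientation preserving. At
a stone $\bigcirc$ it matches the vanishing cores $y=\frac12$ exactly when
$\delta=0$. We obtain a real fibration over $N$ with the given refined diagram.

The gluings match frames up to sign. Since the diagram has the identity
monodromy, the homological monodromy along the annulus
$A=N\cap\operatorname{int}S_+$ is $\pm I$. Changing one sign in \eqref{glue} if
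necessary, we make it $I$. The fibration over $A$ is then a principal
$T^2$-bundle, and it is trivial because $T^2$ is connected and $A\simeq S^1$.
Extend it as a product over $\operatorname{int}S_+$, and attach the mirror copy
of this product over the other open hemisphere by means of $c$. The result is a
totally real $E(n)$ with the required diagram.
\end{proof}

\begin{theorem}\label{section}
For every $n\geq1$, passing to the necklace diagram is a bijection from the
isomorphism classes of directed totally real $E(n)$ admitting a real section to
the oriented necklace diagrams with $6n$ stones and the identity monodromy.
\end{theorem}

\begin{proof}
By Theorem~\ref{refined}, it suffices to show that a real section exists if and
only if every stone $\bigcirc$ has the refinement $(0,0)$.

A real section provides real points in all real fibers, so $\eta=0$. Over a
stone $\bigcirc$ it runs along one of the two cores. A smooth section avoids
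the critical points, so this core vanishes at neither end. The other core
vanishes at both, and $\delta=0$.

Conversely, if all refinements are $(0,0)$, the fibration is isomorphic to the
one constructed above from the models $c_\times$ and $c_+$ with linear gluings
\eqref{glue}. The local real sections $u=1$, that is $x=y=0$, then agree on the
overlaps. If we use this section to trivialize the bundle over $A$, it extends
over both hemispheres as a constant section, and the extension is real.
\end{proof}

Reversing the direction replaces a diagram by its mirror image: the cyclic
order is reversed, $>$ and $<$ are exchanged, and the refinements are kept.
This gives the following.

\begin{corollary}
Isomorphism classes of non-directed totally real $E(n)$ correspond bijectively
to refined necklace diagrams with $6n$ stones and the identity monodromy, taken
up to mirror image. The classes admitting a real section correspond in the same
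way to the unrefined diagrams. \qed
\end{corollary}

\begin{remark}
Theorem~\ref{section} also classifies fibrations with a \emph{chosen} real
section. Indeed, if $s$ and $s'$ are real sections of $X$, the translation by
$s'-s$ on the regular fibers commutes with $c$ and takes $s$ to $s'$. Near a
singular fiber it is $[q,u]\mapsto[q,\lambda(q)u]$, with $\lambda$ smooth and
nowhere zero. It extends over the node as
$(z,w)\mapsto(\lambda(zw)z,\ w/\lambda(zw))$, and so is an automorphism of $X$.
\end{remark}

\end{document}
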